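\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}\ \ }{\hfill$\square$\par\medskip}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cx}{\mathrm{cx}}

\begin{document}

\noindent{\large\bf Support Varieties of Lie Powers}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Suppose that a finite group $G$ acts on a finite-dimensional vector space $V$ in characteristic $p$, and write $L^n(V)$ for the component of degree $n$ in the free Lie algebra on $V$. We determine the support variety of $L^n(V)$, for every $G$ and every $V$, in all degrees outside an explicit finite set. That set is empty when $p\geq5$ and $\dim V\not\equiv\pm1\pmod p$. For $G$ elementary abelian and $n=p^mk$ with $p\nmid k$, the variety arises from that of $V$, or of $\mathfrak{sl}(V)$, by taking inverse images under additive polynomials of degree at most $p^m$. Thus each factor $p$ in the degree raises the complexity by exactly one, until the rank of $G$ is reached. The same holds for restricted Lie powers. On the way we show that, modulo tensor products and Frobenius twists, the functor $L^{p^m}$ is a direct sum of $p^{m(m-1)/2}$ shifted copies of the symmetric power $S^{p^m}$. We end with consequences for Lie resolvents.

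\bigskip
\noindent{\bf Keywords:} free Lie algebra, Lie power, support variety, complexity, Lie resolvent

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 17B01, 20C20, 20J06

\section{Introduction}

Throughout, $F$ is a field of prime characteristic $p$ and modules are finite-dimensional. A group $G$ which acts linearly on $V$ also acts on the free Lie algebra $L(V)$ and on the free restricted Lie algebra $R(V)$. Both lie in the tensor algebra $T(V)$. Their components of degree $n$ are the Lie power $L^n(V)$ and the restricted Lie power $R^n(V)$.

If $p\nmid n$ then $L^n(V)$ is a direct summand of $V^{\otimes n}$, so the real difficulty lies in degrees divisible by $p$. Bryant and Schocker \cite{BS1,BS2} reduced these to the degrees $p^m$, and Bryant \cite{Br} dealt with finite groups whose order is not divisible by $p^2$. For a general finite group one would like to know, first of all, how far $L^n(V)$ is from being projective. This is measured by its support variety, whose dimension is the complexity. The closest earlier result concerns the multilinear component $\Lie(n)$ of $L^n(F^n)$, as a module for the symmetric group $\Sy_n$. Erdmann, Lim and Tan \cite{ELT} conjectured, and Cohen, Hemmer and Nakano \cite{CHN} proved, that its complexity is the exponent of $p$ in $n$. Also, Kov\'acs and St\"ohr \cite{KS} showed that Lie powers of relation modules are projective in degrees $n>1$ prime to $p$. Related work on symmetric and exterior powers of particular modules may be found in \cite{BL,Ji}. Here we treat the Lie powers of an arbitrary module.

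It is enough to consider an elementary abelian $p$-group $G$, of rank $r$ say, with $F$ algebraically closed. The variety $X(A)$ of a module $A$ is then a closed cone in $F^r$. Let $\varphi:F^r\to F^r$ raise each coordinate to the $p$th power. For a closed cone $Z$, put
\begin{equation}\label{Sigma}
\Sigma^m(Z)=\Big\{x\in F^r:\ \sum_{i=0}^m c_i\varphi^i(x)\in\varphi^m(Z)\ \text{ for some }(c_0,\dots,c_m)\neq0\Big\}.
\end{equation}
Let $V^\circ$ be the module $\mathfrak{sl}(V)$ of endomorphisms of trace zero if $\dim V\equiv\pm1\pmod p$, and let $V^\circ=V$ otherwise. Our main result, the `Variety Theorem', says that
$$X(L^{p^mk}(V))=X(R^{p^mk}(V))=\Sigma^m(X(V^\circ))\qquad(p\nmid k),$$
apart from an explicit list of degrees, none larger than $6p^r$. For $\dim V\geq2$ the complexity is therefore $\min\{r,\dim X(V^\circ)+m\}$. For example, $\Sigma^m(\{0\})$ is the union of the $\Fp$-rational subspaces of dimension at most $m$. If $r=3$ and $Z$ is the line through $z$, then $\Sigma^1(Z)$ is given by $\det(x,\varphi(x),\varphi(z))=0$.

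In \S2 we collect facts about varieties and study the operation (\ref{Sigma}). In \S3 we obtain preliminary bounds for polynomial functors, by means of the Evens norm.

In \S4 we prove the `Comparison Theorem'. Modulo tensor products and Frobenius twists, it gives
$$L^{p^m}\cong S^{p^m}[-t_1]\oplus\cdots\oplus S^{p^m}[-t_\nu],\qquad \nu=p^{m(m-1)/2},$$
for certain integers $t_i$. This involves no group $G$. It may be seen as a counterpart in degree $p^m$ of the formula $\Phi^k=\mu(k)\psi^k$, which expresses Lie resolvents by Adams operations when $p\nmid k$. It yields the variety of $L^{p^m}(V)$ when $m\leq r-\dim X(V)$.

That range contains only finitely many degrees. In \S5 we reach the others, by contracting Lie brackets against $V^*$ and by splitting smaller free Lie algebras off $L(V)$. Finally, \S6 contains the consequences for arbitrary finite groups and for the functions $\Phi^n$ and $\rho^n$ of \cite{BS2}, and says what is left open.

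\section{Varieties and additive polynomials}

Until \S6, $F$ is algebraically closed and $G$ is an elementary abelian $p$-group of rank $r$. Let $\xi_1,\dots,\xi_r\in H^2(G,F)$ be the Bocksteins of a basis of $\mathrm{Hom}(G,\Fp)$. We regard $P_G=F[\xi_1,\dots,\xi_r]$ as the ring of polynomial functions on $F^r$.

For a finite group $K$, let $\mathcal D(K)$ be the bounded derived category of $FK$-modules. For $A\in\mathcal D(G)$, the variety $X(A)=X_G(A)$ is the support of the finitely generated $P_G$-module $H^*(G,A)$. It is also the support of $\mathrm{Ext}^*_G(A,A)$. A subscript $x\in F^r$ on a $P_G$-module denotes localisation at the maximal ideal of $x$. We use the following facts; see \cite[Chapter 5]{Be} for the first four, and \cite{BCR,CI} for the last.

\begin{itemize}
\item[(V1)] A module $A$ is zero if and only if $X(A)=\emptyset$, and projective if and only if $X(A)\subseteq\{0\}$. If $A\neq0$, its complexity is $\dim X(A)$.
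\item[(V2)] Direct sums and tensor products correspond to unions and intersections of varieties. In an exact triangle, each variety lies in the union of the other two. The Frobenius twist satisfies $X(A^{(1)})=\varphi(X(A))$.
\item[(V3)] The cone of a homogeneous element $\zeta:F\to F[2d]$ of $P_G$ has variety $\{\zeta=0\}$. If $A$ is induced from a subgroup $H$, then every linear form which restricts to zero on $H$ vanishes on $X(A)$.
\item[(V4)] For any finite group $K$, the variety of an $FK$-module is the union of the images of the varieties of its restrictions to elementary abelian $p$-subgroups. The variety of $F[K/H]$ is the image of the variety of $H$.
\item[(V5)] In $\mathcal D(K)$, and in the stable module category of $FK$, an object $A$ belongs to the thick tensor ideal generated by $A'$ whenever the variety of $A$ lies in that of $A'$. If $K$ is a $p$-group, every thick subcategory is a tensor ideal.
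\end{itemize}

An additive polynomial $f(t)=\sum c_it^{p^i}$ acts on $F^r$ coordinatewise, so that $f(x)=\sum c_i\varphi^i(x)$. Thus $x\in\Sigma^m(Z)$ means that $f(x)\in\varphi^m(Z)$ for some non-zero additive $f$ of degree at most $p^m$. Clearly $\Sigma^0(Z)=Z$, and $\Sigma^m$ commutes with $\varphi$ and with finite unions. We write $\Sigma=\Sigma^1$ and, for $m\geq1$,
$$\partial^m(Z)=\Sigma^{m-1}(Z)\cup\varphi(\Sigma^{m-1}(Z)).$$

\begin{lemma}\label{geom}
Let $Z$ be a non-empty closed cone in $F^r$ and let $m\geq1$.

{\rm(i)} $\Sigma^m(Z)$ is a closed cone which contains $\partial^m(Z)$, and it is equal to $\Sigma(\Sigma^{m-1}(Z))$.

{\rm(ii)} If $x\in\Sigma^m(Z)\setminus\partial^m(Z)$ then $f(x)\in\varphi^m(Z)$ for some monic separable additive polynomial $f$ of degree $p^m$.

{\rm(iii)} $\dim\Sigma^m(Z)=\min\{r,\dim Z+m\}$. If $m\leq r-\dim Z$ then $\Sigma^m(Z)\setminus\partial^m(Z)$ is dense in $\Sigma^m(Z)$.
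\end{lemma}

\begin{proof}
The set $\Sigma^m(Z)$ is a cone, and it is closed because it is the projection of a closed subset of $F^r\times\mathbb P^m$. In (\ref{Sigma}), the coefficient vectors with $c_0=0$ give $\Sigma^{m-1}(Z)$, and those with $c_m=0$ give $\varphi(\Sigma^{m-1}(Z))$. This proves (ii) and the first part of (i).

The last part of (i) holds because the non-zero additive polynomials of degree at most $p^m$ are exactly the composites $f'\circ g$ of non-zero additive polynomials with $\deg f'\leq p^{m-1}$ and $\deg g\leq p$. Indeed, a polynomial with a root $a\neq0$ factors through $g=t^p-a^{p-1}t$, and one without such a root is a monomial.

For (iii) we may assume, by (i), that $m=1$ and $Z\neq F^r$. First let $Z$ be irreducible, of dimension $d$. Let $I\subseteq F^r\times\mathbb P^1$ consist of the pairs $(x,[g])$ with $\deg g\leq p$ and $g(x)\in\varphi(Z)$. Every $g$ is a finite map of $F^r$, so $\dim I\leq d+1$. Locally $I$ is the inverse image of $\varphi(Z)$ under a morphism to $F^r$, so every component of $I$ has dimension exactly $d+1$.

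Suppose that a component has image of smaller dimension in $F^r$. Then it has the form $Z_0\times\mathbb P^1$ with $\dim Z_0=d$, and taking $g=t^p$ shows that $Z_0=Z$. So $g(Z)\subseteq\varphi(Z)$ for all $g$. For $u\in\Fp^r$, $a\in F$ and $g=t^p-a^{p-1}t$ we have $g(z+au)=g(z)$, whence $Z+Fu\subseteq\Sigma(Z)$. Since $Z\neq F^r$, the irreducible set $Z+Fu$ is larger than $Z$ for some $u$. Thus $Z$ is not a component of $\Sigma(Z)$. In all cases, therefore, every component of $\Sigma(Z)$ has dimension $d+1$.

In general, let the components of $Z$ be $Z_i$. A component of $\Sigma(Z)$ which lay in $Z_i$ or $\varphi(Z_i)$ would be a component of $\Sigma(Z_i)$ of dimension at most $\dim Z_i$. This is impossible, and (iii) follows.
\end{proof}

\begin{lemma}\label{descent}
Let $K$ be a finite group and $U$ an $F(G\times K)$-module. If $x\notin X(H^j(K,U))$ for all $j\geq1$, then $H^*(G,U^K)_x\cong H^*(G\times K,U)_x$.
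\end{lemma}

\begin{proof}
Consider the spectral sequence with $E_2^{ij}=H^i(G,H^j(K,U))$, which converges to $H^*(G\times K,U)$. Its rows are $P_G$-modules and its differentials are $P_G$-linear. The kernel of the edge map $H^*(G,U^K)\to H^*(G\times K,U)$ is the union of an ascending chain of submodules, whose factors are the images of the differentials entering row $0$. The cokernel is the union of such a chain with factors $E_\infty^{*j}$ for $j\geq1$. All these factors are subquotients of rows $E_2^{*j}$ with $j\geq1$, so they vanish on localising at $x$.
\end{proof}

\section{Tensor powers and polynomial functors}

In this section $V$ is a non-zero $FG$-module and $Z=X(V)$.

For $n=p^m$ with $m\geq1$, let $E$ be a regular elementary abelian subgroup of $\Sy_n$, and write $P_E=F[\eta_1,\dots,\eta_m]$. Then $V^{\otimes n}$ is a module for $G\times E$. For $y\in F^m$, put
$$e(y)=\prod_{0\neq a\in\Fp^m}a\cdot y,\qquad f_y(t)=\prod_{a\in\Fp^m}(t+a\cdot y).$$
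The element $e\in P_E$ restricts to zero on every proper subgroup of $E$. Each $f_y$ is additive, and the $f_y$ with $e(y)\neq0$ are exactly the monic separable additive polynomials of degree $p^m$.

\begin{proposition}\label{norm}
If $(x,y)\in X_{G\times E}(V^{\otimes n})$ then $f_y(x)\in\varphi^m(Z)$. The converse holds when $e(y)\neq0$.
\end{proposition}

\begin{proof}
Tensor induction, $N(A)=A^{\otimes n}$, preserves quasi-isomorphisms and tensor products of complexes. So it gives a functor $N:\mathcal D(G)\to\mathcal D(G\times E)$, which is not additive. On classes $\zeta:F\to F[2d]$ it is the Evens norm. By \cite[\S4.1]{Be}, the norm is multiplicative, it is additive up to transfers from proper subgroups, and $N(\xi_i)=\prod_a(\xi_i+a\cdot\eta)$. These transfers are zero in an elementary abelian group. Also $N(\lambda)=\lambda^n$ for $\lambda\in F$. Define $z$ by $\varphi^m(z)=f_y(x)$. Then, for all homogeneous $\zeta\in P_G$,
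\begin{equation}\label{evens}
N(\zeta)(x,y)=\zeta(z)^n.
\end{equation}

Suppose that $z\notin Z$. There is a homogeneous $\zeta$ with $\zeta(z)\neq0$ and $\zeta\otimes1_V=0$. Then $N(\zeta)\otimes1_{N(V)}=0$, so $(x,y)\notin X_{G\times E}(N(V))$ by (\ref{evens}).

Now let $e(y)\neq0$, and say that an object of $\mathcal D(G\times E)$ is {\it small\/} if its variety does not contain $(x,y)$. By (V3), a complex induced from $G\times E'$ is small if $E'<E$. Let $0\to A\to A'\to A''\to0$ be an exact sequence of complexes. Filter $N(A')$ by the number of tensor factors which lie in $A$. The bottom and top layers are $N(A)$ and $N(A'')$. Each other layer is a direct sum indexed by proper non-empty subsets of $\{1,\dots,n\}$. No such subset is fixed by $E$, so these layers are small. Two things follow. First, the objects $A$ with $N(A)$ small form a thick subcategory $\mathcal S$. Secondly, if the cone of a morphism $\zeta$ is in $\mathcal S$, then the cone of $N(\zeta)$ is small.

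Suppose that $z\in Z$ but $V\in\mathcal S$. Choose linear forms $\zeta_i$ whose common zero set is $Fz$. The tensor product of their cones has variety $Fz\subseteq Z$, so it is in $\mathcal S$ by (V5). Since $F\notin\mathcal S$, (V2) shows that the cone of some $\zeta_i$ is in $\mathcal S$. Hence $N(\zeta_i)(x,y)\neq0$ by (V3), contrary to (\ref{evens}).
\end{proof}

For any $n\geq1$, let $\mathcal P_n$ be the category of strict polynomial functors of degree $n$ \cite{FS}. It is equivalent to the category of polynomial ${\rm GL}_d$-modules of degree $n$, for any $d\geq n$. It contains $L^n$, $R^n$, the symmetric power $S^n$ and the divided power $D^n$, where $D^n(V)=(V^{\otimes n})^{\Sy_n}$. We need the following standard facts (see \cite{FS,Gr,To}).

\begin{itemize}
\item[(P1)] Every object has a finite resolution by direct summands of sums of functors $D^{n_1}\otimes\cdots\otimes D^{n_l}$ with $\sum n_i=n$. The $n$th tensor power is an injective object.
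\item[(P2)] Let $\Theta^\flat$ be the multilinear weight space of $\Theta(F^n)$. Then $\Theta\mapsto\Theta^\flat$ is an exact functor to $F\Sy_n$-modules. Its right adjoint is $M\mapsto\Theta_M$, where $\Theta_M(V)=(M\otimes V^{\otimes n})^{\Sy_n}$, and $(\Theta_M)^\flat\cong M$.
\item[(P3)] A simple functor $\Theta$ with $\Theta^\flat=0$ has a highest weight which is not $p$-restricted. By Steinberg's tensor product theorem it has the form $\Theta'\otimes(\Theta'')^{(1)}$, with $\Theta''$ of positive degree.
\end{itemize}

\begin{proposition}\label{upper}
If $\Theta\in\mathcal P_n$, where $n=p^mk$ and $p\nmid k$, then $X(\Theta(V))\subseteq\Sigma^m(Z)$.
\end{proposition}

\begin{proof}
First consider $C(V)=(V^{\otimes p})^{C_p}$, and let $x\notin\Sigma(Z)$. For $j\geq1$ we have $H^j(C_p,V^{\otimes p})\cong V^{(1)}$, with variety $\varphi(Z)\subseteq\Sigma(Z)$. So Lemma \ref{descent} gives $H^*(G,C(V))_x\cong H^*(G\times C_p,V^{\otimes p})_x$. Choose $h\in P_G$ which vanishes on $\Sigma(Z)$ but not at $x$. By Proposition \ref{norm}, a power of $h$ annihilates $H^*(G\times C_p,V^{\otimes p})$. Hence $X(C(V))\subseteq\Sigma(Z)$. The $i$-fold iterate therefore satisfies $X(C^i(V))\subseteq\Sigma^i(Z)$.

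Let $d=\sum d_ip^i$, with $0\leq d_i<p$. The fixed points of a Sylow $p$-subgroup of $\Sy_d$ on $V^{\otimes d}$ form the module $\bigotimes_iC^i(V)^{\otimes d_i}$, and $D^d(V)$ is a direct summand of it. Thus $X(D^d(V))\subseteq\Sigma^m(Z)$ whenever $p^{m+1}\nmid d$. If $\sum n_i=n$ then some $n_i$ is not divisible by $p^{m+1}$. The result follows from (P1) and (V2).
\end{proof}

For the rest of this section and in \S4, let $n=p^m$ with $m\geq1$. Let $\mathcal N$ be the thick subcategory of the bounded derived category of $\mathcal P_n$ generated by the Frobenius twists and by the tensor products of two functors of positive degree. Write $\mathcal Q_n$ for the Verdier quotient by $\mathcal N$. By (V2) and Proposition \ref{upper},
\begin{equation}\label{N}
X(\Theta(V))\subseteq\partial^m(Z)\quad\text{for all }\Theta\in\mathcal N.
\end{equation}

\begin{lemma}\label{quot}
{\rm(i)} If $\Theta^\flat=0$ then $\Theta\in\mathcal N$. In particular, $\mathcal N$ contains the functor $V\mapsto H^j(\Sy_n,M\otimes V^{\otimes n})$, for every $F\Sy_n$-module $M$ and every $j\geq1$.

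{\rm(ii)} In $\mathcal Q_n$ we have $\Theta\cong\Theta_{\Theta^\flat}$, and $M\mapsto\Theta_M$ takes short exact sequences to exact triangles.

{\rm(iii)} If $M$ is an $F\Sy_n$-module such that $e$ vanishes on $X_E(M)$, then $\Theta_M\in\mathcal N$.
\end{lemma}

\begin{proof}
Part (i) follows from (P3), since $H^j(\Sy_n,M\otimes F\Sy_n)=0$. By (P2), the kernel and cokernel of $\Theta\to\Theta_{\Theta^\flat}$ have zero multilinear part. So does the cokernel of $\Theta_M\to\Theta_{M''}$, for a surjection $M\to M''$. This gives (ii).

By (ii), the class of modules $M$ with $\Theta_M\in\mathcal N$ contains the third term of a short exact sequence if it contains the other two. It is closed under direct summands. For $0<a<n$, every simple $F(\Sy_a\times\Sy_{n-a})$-module is an outer tensor product $M'\boxtimes M''$, and the induced module gives the functor $\Theta_{M'}\otimes\Theta_{M''}$. So the class contains all modules induced from these subgroups, and all projective modules. It therefore contains the thick tensor ideal of the stable category generated by $\bigoplus_{0<a<n}F[\Sy_n/(\Sy_a\times\Sy_{n-a})]$.

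A transitive elementary abelian subgroup of $\Sy_n$ is conjugate to $E$. The set $\{e=0\}$ is the union of the images of the varieties of the proper subgroups of $E$, and these subgroups are intransitive. Hence a module as in (iii) lies in this ideal, by (V4) and (V5).
\end{proof}

We next recall two facts which underlie Quillen's description of the strata of the cohomology variety \cite{Qu}. The normaliser $K$ of $E$ in $\Sy_n$ has quotient $W=K/E\cong{\rm GL}(m,p)$. Write $\Tr=\sum_{w\in W}w$. The group $W$ fixes $e$ and acts freely on $\{y:e(y)\neq0\}$. So $\Lambda=P_E[e^{-1}]$ is a Galois extension of $\Lambda^W$. Consequently, for any $\Lambda$-module $\mathcal M$ with a semilinear action of $W$,
\begin{equation}\label{galois}
\mathcal M^W=\Tr(\mathcal M)\quad\text{and}\quad\Lambda\otimes_{\Lambda^W}\mathcal M^W\cong\mathcal M.
\end{equation}
Next, let $U$ be an $F(G\times\Sy_n)$-module and $u\in H^*(G\times E,U)$. In the Mackey formula, the double cosets outside $K$ contribute transfers from subgroups $G\times E'$ with $E'<E$. These are annihilated by $e$. Thus
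\begin{equation}\label{mackey}
{\rm res}^{G\times\Sy_n}_{G\times E}\,{\rm tr}^{G\times\Sy_n}_{G\times E}(u)=\Tr(u)\quad\text{in }H^*(G\times E,U)[e^{-1}].
\end{equation}

\begin{proposition}\label{lower}
$X(D^n(V))$ contains $\Sigma^m(Z)\setminus\partial^m(Z)$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma^m(Z)\setminus\partial^m(Z)$, and put $\mathcal M=H^*(G\times E,V^{\otimes n})_x[e^{-1}]$. By Lemma \ref{geom}(ii) and Proposition \ref{norm}, there is a point $(x,y)\in X_{G\times E}(V^{\otimes n})$ with $e(y)\neq0$. So $\mathcal M\neq0$. By (\ref{galois}), $\Tr$ is non-zero on $\mathcal M$, and then (\ref{mackey}) shows that $H^*(G\times\Sy_n,V^{\otimes n})_x\neq0$. By Lemma \ref{quot}(i) and (\ref{N}), we may apply Lemma \ref{descent}. It gives $H^*(G,D^n(V))_x\neq0$.
\end{proof}

\section{The Comparison Theorem}

Let $\Pi$ be the order complex of the poset of partitions of $\{1,\dots,n\}$, with the least and greatest elements removed. Its reduced cohomology over $F$ is concentrated in degree $n-3$, where it is isomorphic to $\Lie(n)\otimes{\rm sgn}$ (see \cite{Ro}).

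The $E$-invariant partitions are the partitions into cosets of subgroups of $E$. So the fixed subcomplex $\Pi^E$ is the Tits building of $W$. By the Solomon--Tits theorem, its reduced cohomology is concentrated in degree $m-2$. There it is the Steinberg module, a projective $FW$-module of dimension $\nu=p^{m(m-1)/2}$. The use of this subcomplex is due to Arone and Dwyer \cite{AD}.

\begin{theorem}[Comparison Theorem]\label{comp}
Let $n=p^m$ with $m\geq1$. There are positive integers $t_1,\dots,t_\nu$, all congruent to $m$ modulo $2$ if $p$ is odd, such that in $\mathcal Q_n$
$$L^n\cong R^n\cong S^n[-t_1]\oplus\cdots\oplus S^n[-t_\nu].$$
\end{theorem}

\begin{proof}
Let $Q$ be the Steinberg module tensored with the restriction of ${\rm sgn}$ to $K$. This is a projective $FW$-module of dimension $\nu$. Restriction of cochains from $\Pi$ to $\Pi^E$ gives a morphism
$$\Lie(n)\longrightarrow Q[n-m-1]$$
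in $\mathcal D(K)$. The kernel of the restriction map is spanned by the simplices not fixed by $E$. So, as a complex of $FE$-modules, its terms are sums of modules induced from proper subgroups. We obtain a $W$-equivariant isomorphism of $H^*(E,F)$-modules
\begin{equation}\label{smith}
H^*(E,\Lie(n))[e^{-1}]\cong H^*(E,F)[e^{-1}]\otimes Q,
\end{equation}
which raises degrees by $n-m-1$.

By Dickson's theorem, $P_E^W$ is a polynomial ring and $P_E$ is free over it. Since $Q$ is projective, $(P_E\otimes Q)^W$ is a graded direct summand of a sum of copies of $P_E$. Hence it is a free $P_E^W$-module with a homogeneous basis. By (\ref{galois}), this basis is also a $\Lambda$-basis of $\Lambda\otimes Q$, so it has $\nu$ elements. Let $\gamma_1,\dots,\gamma_\nu$ be the corresponding elements of the left side of (\ref{smith}). They are $W$-invariant and form a basis over $H^*(E,F)[e^{-1}]$. Their degrees are congruent to $n-m-1$ modulo $2$.

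By (\ref{galois}), each $\gamma_i$ is a trace. By (\ref{mackey}), with $G$ trivial, there are therefore classes $\alpha_i\in H^{t_i}(\Sy_n,\Lie(n))$ which restrict to $e^l\gamma_i$, for some large $l$. The $t_i$ are positive and have the stated parity. Represent $\alpha_i$ by a homomorphism from the Heller translate $\Omega^{t_i}F$ to $\Lie(n)$. Adding a free module $P$, we obtain an exact sequence
$$0\longrightarrow M\longrightarrow P\oplus\bigoplus_{i=1}^\nu\Omega^{t_i}F\longrightarrow\Lie(n)\longrightarrow0.$$
The surjection induces an isomorphism on $H^*(E,-)[e^{-1}]$. So $e$ vanishes on $X_E(M)$, and $\Theta_M\in\mathcal N$ by Lemma \ref{quot}(iii).

Projective modules also give functors in $\mathcal N$. Hence Lemma \ref{quot}(ii) shows that $\Theta_{\Omega^tF}\cong\Theta_F[-t]$ and $\Theta_{\Lie(n)}\cong\bigoplus\Theta_F[-t_i]$ in $\mathcal Q_n$. Finally, $(L^n)^\flat=(R^n)^\flat=\Lie(n)$ and $(S^n)^\flat=F$, so the result follows from the same lemma.
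\end{proof}

\begin{corollary}\label{ppower}
Let $V$ be a non-zero $FG$-module and $Z=X(V)$. Then $L^{p^m}(V)$ and $R^{p^m}(V)$ are isomorphic to $\bigoplus_i\Omega^{t_i}S^{p^m}(V)$ in the quotient of $\mathcal D(G)$ by the objects with variety in $\partial^m(Z)$. If $m\leq r-\dim Z$ then
$$X(L^{p^m}(V))=X(R^{p^m}(V))=\Sigma^m(Z).$$
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{comp} and (\ref{N}). Since $S^n\cong D^n$ in $\mathcal Q_n$, the varieties of $L^n(V)$, $R^n(V)$ and $D^n(V)$ agree outside $\partial^m(Z)$. Now use Propositions \ref{upper} and \ref{lower} and Lemma \ref{geom}(iii).
\end{proof}

\section{The Variety Theorem}

We now allow $n$ to be any positive integer. For an $FG$-module $V$, let $\delta$ be the image of $\dim V$ in $F$. Put $Y(V)=X(V^\circ)$, where $V^\circ=\mathfrak{sl}(V)$ if $\delta^2=1$ and $V^\circ=V$ otherwise.

Let $\omega_n$ be the endomorphism $v_1\otimes\cdots\otimes v_n\mapsto[\cdots[v_1,v_2],\dots,v_n]$ of $V^{\otimes n}$. Its image is $L^n(V)$, and $\omega_n^2=n\omega_n$ (see \cite{Re}). The contractions in the next proof are in the spirit of Benson and Carlson \cite{BC}.

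\begin{proposition}\label{trace}
For all $n\geq1$, both $X(L^n(V))$ and $X(R^n(V))$ contain $Y(V)$. If $p\nmid n$, and either $n\geq3$ or $\delta^2\neq1$, then $X(L^n(V))=Y(V)$.
\end{proposition}

\begin{proof}
Fix $x\in F^r$. Call a homomorphism {\it null\/} if it factors through a module whose variety does not contain $x$. Null maps are closed under linear combinations, under composition with arbitrary homomorphisms, and under tensoring with identity maps. Hence they are closed under contraction by the evaluation and coevaluation maps of $V$. The identity map of a module $A$ is null if and only if $x\notin X(A)$.

The map $\omega_n$ factors through $L^n(V)$ and through $R^n(V)$. So, for the first statement, we must show that $x\notin Y(V)$ if $\omega_n$ is null.

{\it The case $\delta^2\neq1$.} Let $n\geq2$. We have $\omega_n(w\otimes v)=u\otimes v-v\otimes u$, where $u=\omega_{n-1}(w)$. Let $c$ be the map on $V^{\otimes(n-1)}$ which moves the last factor to the front. Contracting the last input of $\omega_n$ with the last output gives $(\delta-c)\omega_{n-1}$. Contracting it with the first output gives $(c^{-1}-\delta)\omega_{n-1}$. Since
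$$\delta(\delta-c)-c(c^{-1}-\delta)=\delta^2-1,$$
we see that $\omega_{n-1}$ is null. By induction $\omega_1=1_V$ is null, so $x\notin X(V)$. If $p\nmid n$ then $L^n(V)$ is a summand of $V^{\otimes n}$, and the second statement follows.

{\it The case $\delta^2=1$.} Let $\sigma$ interchange the factors of $V\otimes V$. Transposing one factor turns $1-\delta\sigma$ into the endomorphism $a\mapsto a-\delta\,{\rm tr}(a)1$ of $V\otimes V^*$, which is the projection onto $\mathfrak{sl}(V)$. Thus $x\notin Y(V)$ if and only if $1-\delta\sigma$ is null.

Suppose that $1-\delta\sigma$ is null. Then a $3$-cycle acts on $V^{\otimes3}$ as the identity, modulo null maps. So $\omega_3$ is null, and hence so is $\omega_n$ for $n\geq3$. If also $p\nmid n$, then $x\notin X(L^n(V))$. This gives the second statement, once the first is proved.

Now suppose that $\omega_n$ is null. Put $a=3$ if $p=2$ and $a=4$ otherwise, and let $B=L^a(V)$. This is a summand of $V^{\otimes a}$. Its dimension is $(d^3-d)/3$ or $(d^4-d^2)/4$, where $d=\dim V$, and so it is divisible by $p$. The map $\omega_n$ for $B$ is obtained by restriction and projection from the endomorphism of $V^{\otimes an}$ defined by a multilinear Lie element. Every such element is a combination of left-normed brackets. So this endomorphism lies in the ideal generated by $\omega_n\otimes1$, and is null. The first case, applied to $B$, gives $x\notin X(B)$.

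Let $p=2$, and let $c$ be a $3$-cycle. Then $\omega_3$ is null. It is given by a non-zero element of the ideal $(1-c)F\Sy_3$, which is a simple algebra. So $1-c$ is null on $V^{\otimes3}$. Contracting the last input with the last output shows that $\delta-\sigma$ is null, as required.

Let $p$ be odd, and let $A$ be the image of $1-\delta\sigma$. Then $A$ is $L^2(V)$ or $S^2(V)$, and $\dim A=d(d-\delta)/2$ is divisible by $p$. There is a natural isomorphism
$$L^4(V)\cong L^2(L^2(V))\oplus L^2(S^2(V)),$$
because both sides come from projective $F\Sy_4$-modules with character $\chi^{(3,1)}+\chi^{(2,1,1)}$. Hence $x\notin X(L^2(A))$. The first case gives $x\notin X(A)$, so $1-\delta\sigma$ is null.
\end{proof}

If $B$ is a submodule of $L^q(V)$, then $T(B)$ embeds in $T(V)$, and so $L^d(B)\subseteq L^{dq}(V)$ and $R^d(B)\subseteq R^{dq}(V)$. The next lemma rests on the James--Hopf map. The method is that of Selick and Wu \cite{SW} and of Li, Lei and Wu \cite{LLW}. We give a direct proof.

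\begin{lemma}\label{hopf}
Let $B$ be a submodule of $L^q(V)$ which is a direct summand of $V^{\otimes q}$. Then $L^d(B)$ is a direct summand of $L^{dq}(V)$, and $R^d(B)$ is a direct summand of $R^{dq}(V)$.
\end{lemma}

\begin{proof}
Define $J:T(V)\to T(V^{\otimes q})$ to be zero in degrees not divisible by $q$, and
$$J(v_1\cdots v_{dq})=\sum v_{I_1}\otimes\cdots\otimes v_{I_d}.$$
The sum is over the partitions of $\{1,\dots,dq\}$ into blocks $I_1,\dots,I_d$ of size $q$, listed in order of their largest elements. Here $v_I$ is the product of the $v_i$ with $i\in I$, taken in order.

Let $\Delta$ denote the coproducts for which $V$ and $V^{\otimes q}$ are primitive. Both $\Delta J$ and $(J\otimes J)\Delta$ are sums over such partitions with a chosen set of blocks, so they are equal. Thus $J$ preserves primitive elements, and maps $R^{dq}(V)$ to $R^d(V^{\otimes q})$. It is defined over $\mathbb Z$, where the primitive elements are the Lie elements. So it also maps $L^{dq}(V)$ to $L^d(V^{\otimes q})$.

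We claim that $J(u_1\cdots u_d)=u_1\otimes\cdots\otimes u_d$ for $u_1,\dots,u_d\in L^q(V)$. Consider the partitions in which $\{1,\dots,q\}$ is not a block. This set then meets at least two blocks and contains the largest element of none. Fix the blocks of the remaining positions, and sum over the ways of distributing the first $q$ positions. The sum involves a component of the iterated coproduct of $u_1$ having at least two factors of positive degree. It is zero, because $u_1$ is primitive. The claim follows by induction on $d$.

Composing $J$ with the map induced by a projection $V^{\otimes q}\to B$ gives the required retractions.
\end{proof}

\begin{lemma}\label{bracket}
Suppose that $p\mid q$ and $q\notin\{2,3,4,6\}$. Then $L^q(V)$ has a submodule $B$ which is a direct summand of $V^{\otimes q}$ and satisfies $X(B)=Y(V)$.
\end{lemma}

\begin{proof}
We can write $q=a+b$ with $2\leq a<b$, $p\nmid ab$ and $a\nmid b$. If $q$ is odd, take $a=(q-1)/2$. If $q$ is even, take $a=q/2-1$, unless $p=2$ and this number is even; in that case take $a=q/2-2$.

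We show that the bracket $L^a(V)\otimes L^b(V)\to L^q(V)$ is injective. By the Shirshov--Witt theorem \cite{Re}, the Lie algebra $\bigoplus_{i\geq a}L^i(V)$ is free on a homogeneous set. The generators $x_1,x_2,\dots$ of degree $a$ form a basis of $L^a(V)$. We work in the free associative algebra on the whole generating set. Suppose that $\sum x_iv_i=\sum v_ix_i$, where the $v_i\in L^b(V)$ are not all zero. Since $a\nmid b$, every word occurring in the $v_i$ contains a generator of degree greater than $a$. Among these words choose $w$, occurring in $v_j$ say, which begins with the longest run of generators of degree $a$. Then $x_jw$ occurs on the left but not on the right, a contradiction.

Thus the bracket is a monomorphism in $\mathcal P_q$ from $L^a\otimes L^b$ to the $q$th tensor power. Since $p\nmid ab$, the functor $L^a\otimes L^b$ is injective by (P1), so the monomorphism splits. Let $B=[L^a(V),L^b(V)]$. Then $X(B)=X(L^a(V))\cap X(L^b(V))$. As $b\geq3$, this is $Y(V)$ by Proposition \ref{trace}.
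\end{proof}

We also need the results of Bryant and Schocker \cite[Theorem 4.4]{BS1} and \cite[Theorems 2.2 and 4.2]{BS2}. They provide submodules $B_i\subseteq L^i(V)$ such that, for $p\nmid k$ and $m\geq0$,
\begin{equation}\label{dec}
L^{p^mk}(V)=\bigoplus_{i=0}^mL^{p^i}(B_{p^{m-i}k}),\qquad R^{p^mk}(V)=\bigoplus_{i=0}^mR^{p^i}(B_{p^{m-i}k}),
\end{equation}
and such that, in the Green ring,
\begin{equation}\label{witt}
\sum_{i=0}^mp^iB_{p^ik}^{\,p^{m-i}}=L^k(V^{\otimes p^m}).
\end{equation}

Assume now that $\dim V\geq2$, so that $Y(V)$ is non-empty, and put $s=r-\dim Y(V)$. We call the degree $n=p^mk$, where $p\nmid k$, {\it exceptional\/} if $s\geq1$ and one of the following holds:
\begin{itemize}
\item[(a)] $n=qp^s$, where $q\in\{2,3,4,6\}$ and $p\mid q$;
\item[(b)] $\dim V\equiv\pm1\pmod p$, $k\leq2$ and $m\leq s$.
\end{itemize}
Case (a) needs $p\leq3$, and accounts for at most three degrees. Every exceptional degree is at most $6p^r$.

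\begin{theorem}[Variety Theorem]\label{main}
Let $G$ be an elementary abelian $p$-group of rank $r$, and let $V$ be an $FG$-module with $\dim V\geq2$. If $n=p^mk$, with $p\nmid k$, is not exceptional, then
$$X(L^n(V))=X(R^n(V))=\Sigma^m(Y(V)).$$
In particular, $L^n(V)$ and $R^n(V)$ have complexity $\min\{r,\dim Y(V)+m\}$.
\end{theorem}

\begin{proof}
Write $Y=Y(V)$. If $s=0$ the result follows from Proposition \ref{trace}. So assume that $s\geq1$.

We first show that both varieties lie in $\Sigma^m(Y)$. If $m\geq s$ then $\Sigma^m(Y)=F^r$, by Lemma \ref{geom}. If $\delta^2\neq1$ we use Proposition \ref{upper}. In the remaining case $\delta^2=1$ and $k\geq3$. Since $V\otimes V^*=F\oplus\mathfrak{sl}(V)$, the module $\mathfrak{sl}(V^{\otimes p^i})$ is a direct sum of positive tensor powers of $\mathfrak{sl}(V)$. Hence $Y(V^{\otimes p^i})=Y$. By (\ref{witt}) and the Krull--Schmidt theorem, $B_{p^ik}$ is isomorphic to a summand of $L^k(V^{\otimes p^i})$. So $X(B_{p^ik})\subseteq Y$ by Proposition \ref{trace}. Now apply Proposition \ref{upper} to each term of (\ref{dec}).

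For the reverse inclusions put $j=\min\{m,s\}$ and $q=n/p^j$. Then $\Sigma^j(Y)=\Sigma^m(Y)$. We claim that $L^q(V)$ has a submodule $B$ which is a summand of $V^{\otimes q}$ and satisfies $X(B)=Y$. If $p\nmid q$ then $m\leq s$ and $q=k$. Since (b) fails, Proposition \ref{trace} allows us to take $B=L^q(V)$. If $p\mid q$ then $j=s$. Since (a) fails, Lemma \ref{bracket} provides $B$.

By Lemma \ref{hopf}, $L^{p^j}(B)$ and $R^{p^j}(B)$ are summands of $L^n(V)$ and $R^n(V)$, respectively. Also $j\leq r-\dim X(B)$. So both summands have variety $\Sigma^j(Y)$: this is Corollary \ref{ppower} if $j\geq1$, and is trivial if $j=0$. The statement on complexity follows from Lemma \ref{geom}(iii).
\end{proof}

Thus, if $\dim V\not\equiv\pm1\pmod p$ and $n$ is not exceptional, the Lie power attains the bound of Proposition \ref{upper}. Its variety contains that of $\Theta(V)$ for every polynomial functor $\Theta$ of degree $n$.

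\section{Finite groups and Lie resolvents}

Let $G$ now be any finite group and $F$ any field of characteristic $p$. Lie powers commute with restriction and with extension of scalars. So (V4) and Theorem \ref{main} give the variety of $L^n(V)$ as the union of the images of the sets $\Sigma^m(X_A(V^\circ))$. Here $A$ runs through the elementary abelian $p$-subgroups of $G$, and $n$ must not be exceptional for any of them. Writing $\cx$ for complexity, we obtain the following.

\begin{corollary}
Let $G$ have $p$-rank $r$, let $\dim V\geq2$, and let $n=p^mk$ with $p\nmid k$. Suppose that $n>6p^r$, or that $p\geq5$ and $\dim V\not\equiv\pm1\pmod p$. Then
$$\cx_G(L^n(V))=\cx_G(R^n(V))=\max_A\,\min\{{\rm rank}\,A,\ \cx_A(V^\circ)+m\}.$$
\end{corollary}

Recall that $V$ is endotrivial if $V\otimes V^*$ is the direct sum of $F$ and a projective module. Relation modules of finite groups, reduced modulo $p$, are of this kind. Proposition \ref{trace} shows exactly how far the projectivity found in \cite{KS} extends in degrees $n\geq3$.

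\begin{corollary}
Suppose that $p$ divides $|G|$, that $n\geq3$ and that $p\nmid n$. Then $L^n(V)$ is projective if and only if $V$ is projective or endotrivial.
\end{corollary}

We turn to the Green ring. As in \cite{BS2}, the Adams operations $\psi^n$, the Lie resolvents $\Phi^n$ and the functions $\rho^n$ are the linear maps on the rational Green ring given by
$$\sum_{n\geq1}\frac{\psi^n(V)}{n}t^n=\log\sum_{n\geq0}S^n(V)t^n,\qquad\Phi^n(V)=\sum_{d\mid n}\mu(n/d)\,d\,L^d(V^{\otimes n/d}),$$
and $\rho^n=\frac1n\sum_{d\mid n}\Phi^d\circ\psi^{n/d}$. For $G$ elementary abelian, define the variety of an element of this ring to be the union of the varieties of the indecomposable modules which occur in it.

\begin{corollary}\label{resolvent}
Let $G$ be elementary abelian of rank $r$ and $F$ algebraically closed. Let $V\neq0$, $Z=X(V)$ and $1\leq m\leq r-\dim Z$. Then $\Phi^{p^m}(V)$ and $\rho^{p^m}(V)$ both have variety $\Sigma^m(Z)$.
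\end{corollary}

\begin{proof}
Let $U$ be a module and $i\geq1$. By Proposition \ref{upper}, the elements $\Phi^{p^i}(U)-p^iL^{p^i}(U)$ and $\psi^{p^i}(U)-p^iS^{p^i}(U)$ have varieties in $\Sigma^{i-1}(X(U))$. In particular, $\Phi^{p^i}$ maps elements with variety in a cone $Z'$ to elements with variety in $\Sigma^i(Z')$. Hence, modulo the span of the modules with variety in $\Sigma^{m-1}(Z)$,
$$\Phi^{p^m}(V)\equiv p^mL^{p^m}(V),\qquad\rho^{p^m}(V)\equiv\sum_{i=0}^mL^{p^i}(S^{p^{m-i}}(V)).$$
The right-hand sides are actual modules. They have varieties in $\Sigma^m(Z)$, and they have $L^{p^m}(V)$ as a summand. The result follows from Corollary \ref{ppower} and Lemma \ref{geom}(iii).
\end{proof}

The same congruences turn Corollary \ref{ppower} into the identity
$$\Phi^{p^m}(V)=(\Omega^{t_1}+\cdots+\Omega^{t_\nu})\,\psi^{p^m}(V),$$
in the split Grothendieck group of the quotient category which appears there. For $p$ odd, replacing $\Omega$ by $-1$ turns the factor into $(-1)^mp^{m(m-1)/2}$. This is the M\"obius function of the lattice of subspaces of $\Fp^m$, which here takes the place of $\mu(k)$ in $\Phi^k=\mu(k)\psi^k$.

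Bryant and Schocker \cite[\S5]{BS2} raised the possibility that, for finite $G$, the functions $\rho^{p^m}$ vanish for all large $m$. Applying Corollary \ref{resolvent} to restrictions of the regular module shows that $\rho^{p^m}\neq0$ whenever $m$ is at most the $p$-rank of $G$. We make no claim about larger $m$.

We conclude with the exceptional degrees. Condition (b) cannot simply be dropped. Let $G$ be the Klein four-group, $p=2$ and $V=\Omega F$. Then $Y(V)=\{0\}$, and $\Sigma(Y(V))$ consists of three lines. But $L^2(V)$ has dimension $3$, so its variety is the whole plane. In case (a) we know of no failure of the formula, but our proof does not cover these degrees. In every exceptional degree, Propositions \ref{upper} and \ref{trace} still give
$$Y(V)\subseteq X(L^n(V))\subseteq\Sigma^m(X(V)).$$

\end{document}
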